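\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\eps}{\epsilon}
\newtcolorbox{algo}[1]{title={#1},colback=white,arc=0pt,boxrule=.5pt}

\title{Online Correlated Selection for AdWords with Many Advertisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
AdWords admits a $(1-\frac1e)$-competitive algorithm when bids are small. For general bids the best known ratio is $0.530$, obtained through online correlated selection (OCS). This paper keeps the bids arbitrary and assumes instead that the market is \emph{thick}: the offline optimum can be attained fractionally with only a small share of each query going to any one advertiser. This holds, for example, when every advertiser has many identical competitors.

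We have three results. First, we give a multi-way OCS that preserves marginals exactly and is asymptotically lossless on every interval of rounds as the masses tend to zero. Second, we use it to reduce AdWords in thick markets to a deterministic online bin filling problem. The reduction gives a $0.58$-competitive algorithm for arbitrary bids, and the optimal ratio $1-\frac1e$ in the limit when bids are unit fractions of the budgets. Third, we prove that no algorithm is $(1-\frac1e-10^{-4})$-competitive for arbitrary bids, no matter how many copies of each advertiser and each query there are. Edge-weighted matching approaches $1-\frac1e$ in such markets, so AdWords is strictly harder there.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A search platform must assign each query to an advertiser before it sees the next one, and it cannot charge an advertiser more than its budget. Mehta, Saberi, Vazirani, and Vazirani~\cite{MSVV} modeled this as the AdWords problem. They obtained the optimal competitive ratio $1-\frac1e$ when bids are negligible relative to budgets. Without that assumption, the ratio $\frac12$ of the greedy algorithm stood for fifteen years.

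Progress came from online correlated selection (OCS), which Fahrbach, Huang, Tao, and Zadimoghaddam~\cite{FHTZ} introduced for edge-weighted matching. Gao, He, Huang, Nie, Yuan, and Zhong~\cite{GHHNYZ} and Blanc and Charikar~\cite{BC} extended it from pairs to many candidates per round. For AdWords, this line of work has given the ratios $0.5016$~\cite{HZZ}, $0.504$~\cite{CHS}, and most recently $0.530$~\cite{HPYZ}. On the other side, Panigrahi and Zhang~\cite{PZ} showed that the optimal ratio is strictly less than $1-\frac1e$.

Small bids are one way for a market to be large. Another is to have many competing advertisers, each of which may spend its whole budget on a few queries. Fractional solutions can then put tiny masses on the edges, and one may hope that a good OCS rounds them without loss. For AdWords, however, good correlation among similar queries is not enough.

\begin{tcolorbox}[colback=lightgray!40,arc=0pt,boxrule=.5pt]
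\textbf{Example.}
An advertiser has budget $1$. A fractional solution gives it tiny bids of total value $\frac12$, followed by a total mass of $\frac12$ of queries with bid $1$. Suppose that we round each kind perfectly but separately. The advertiser then pays $1$ or $\frac12$ with equal probability, so $\frac34$ in expectation. Suppose instead that it tosses a coin and takes a double share of one kind and none of the other. Then it always pays $1$. The second scheme is feasible only if the coins of different advertisers average out in every round.
\end{tcolorbox}

This raises two questions. (1)~\emph{How well can one solve AdWords with general bids when there are many advertisers?} (2)~\emph{Does a large number of advertisers restore the ratio $1-\frac1e$, as it does for edge-weighted matching?}

\subsection{Our Contributions}

We call a market \emph{$\delta$-thick} if the offline optimum is matched by a fractional allocation that gives at most a $\delta$ fraction of each query to each advertiser. If every advertiser has at least $1/\delta$ identical copies, then the market is $\delta$-thick. The definition itself requires no symmetry and does not restrict the bids.

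\paragraph{A Stationary OCS.}
Our rounding tool gives each element a timer in $(0,1)$. In each round the timers run down until one of them expires. That element is selected and its timer is rewound. A second step, which is the time reversal of the first, returns the timers to exactly their initial joint distribution.

\paragraph{Informal Theorem 1.}
\emph{There is a multi-way OCS that selects each element with probability exactly equal to its mass in each round. If an element has masses $x_t$ with sum $y$ in an interval of rounds, then it is unselected in that interval with probability at most $\max\{1-y,0\}+5(\sum_t x_t^2)^{1/2}$.}

\medskip
The first term is unavoidable when marginals are preserved. The analysis splits the motion of a timer into a forward martingale and a backward martingale, and it does not use negative correlation. See Section~\ref{sec:ocs}.

\paragraph{AdWords and Online Bin Filling.}
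We let each advertiser keep $K$ imaginary copies of its budget, which we call bins. One bin, chosen at random, is the real one. The fractional allocation is cut into slots of queries with similar bids, and the slots are packed into the bins online. The OCS then tries to deliver one query for each slot in the real bin. The competitive ratio is thereby determined by a deterministic packing question.

\paragraph{Informal Theorem 2.}
\emph{For a sufficiently small constant $\delta$, AdWords with arbitrary bids has a $0.58$-competitive algorithm in $\delta$-thick markets. If each bid is its advertiser's budget divided by an integer, then the ratio tends to $1-\frac1e$ as $\delta\to0$, and this is optimal.}

\medskip
The second statement allows bids that exhaust a whole budget to be mixed with arbitrarily small ones. See Sections~\ref{sec:bins} and~\ref{sec:adwords}.

\paragraph{Hardness with Arbitrarily Many Copies.}
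The answer to the second question is no.

\paragraph{Informal Theorem 3.}
\emph{No randomized algorithm for AdWords is $(1-\frac1e-10^{-4})$-competitive, even if every advertiser and every query comes in $k$ identical copies, for any $k$.}

\medskip
In edge-weighted matching, $k$ copies of an offline vertex act as one vertex of capacity $k$. The algorithm of Feldman et al.~\cite{FKMMP} therefore approaches $1-\frac1e$ as $k$ grows, and our theorem separates the two problems in such markets. The obstruction comes from packing, so no improvement in OCS can remove it. See Section~\ref{sec:hardness}.

\begin{table}[t]
\centering
\caption{Competitive ratios for AdWords in $\delta$-thick markets as $\delta\to0$. The previous algorithmic bound holds in all markets.}
\medskip
\begin{tabular}{lcc}
\toprule
& Previous work & \textbf{This paper}\\
\midrule
Arbitrary bids, algorithm & $0.530$~\cite{HPYZ} & $0.580$\\
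Unit-fraction bids, algorithm & $0.530$~\cite{HPYZ} & $1-\frac1e$ (optimal)\\
Arbitrary bids, hardness & $1-\frac1e$~\cite{KVV,KP} & $1-\frac1e-10^{-4}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{What Remains Open.}
These results fall short of the central problems of the area, namely the optimal ratios of AdWords and of edge-weighted matching in unrestricted markets. We do not improve the best unconditional ratio for either problem. Our algorithm needs $\delta$ of order $\eps^5$ to come within $\eps$ of its limiting ratio. The optimal ratio for arbitrary bids in thick markets is also left undetermined.

\subsection{Other Related Works}

\paragraph{Online Rounding.}
Cohen and Wajc~\cite{CW} showed that fractional matchings with small masses can be rounded online almost losslessly. Naor, Srinivasan, and Wajc~\cite{NSW} study rounding for arbitrary masses. Our reduction needs only a guarantee of this kind on the whole sequence of rounds. The additional features of our OCS are exact marginals and a guarantee on every interval. Exponential races are used for dependent rounding by Harris~\cite{Harris} and by Huang, Patton, Yang, and Zhao~\cite{HPYZ}. In~\cite{HPYZ} the clocks of different elements are generated independently, whereas ours react to the outcome of each race. The reversibility argument is in the spirit of Burke's theorem in queueing theory~\cite{Burke}.

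\paragraph{Online Matching.}
The ratio $1-\frac1e$ and the triangular hard instance are due to Karp, Vazirani, and Vazirani~\cite{KVV}; see Kalyanasundaram and Pruhs~\cite{KP} for the version with large capacities. The best known ratio for edge-weighted matching with unit capacities is $0.6$, by Farhadi and Hajiaghayi~\cite{FH}. Our fractional algorithm is the water-filling method for concave returns of Devanur and Jain~\cite{DJ} with a cap on each mass. We write it as a concave program, as Feng and Niazadeh~\cite{FN} do. Theorem~\ref{thm:hardness} extends the impossibility result of~\cite{PZ} to replicated markets, and we do not claim a better constant for unrestricted markets. Our packing rules are variants of First Fit~\cite{JDUGG} and Harmonic~\cite{LL}.

\section{Preliminaries}

We write $z^+=\max\{z,0\}$, and $\Exp(\lambda)$ for the exponential distribution of rate $\lambda$. All inputs are fixed independently of the algorithm's randomness.

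In the \emph{AdWords problem}, each advertiser $u$ has a budget $B_u>0$. Queries arrive one at a time. Query $v$ reveals bids $b_{uv}\ge0$ and must immediately be assigned to at most one advertiser. Advertiser $u$ pays the smaller of $B_u$ and the sum of its bids on the queries assigned to it. We may assume $b_{uv}\le B_u$, and we call $r_{uv}=b_{uv}/B_u$ the \emph{size} of $v$ for $u$. Let $\opt$ be the maximum revenue in hindsight.

\begin{definition}[Thick Market]
Let $\opt_\delta$ be the maximum of $\sum_{u,v}b_{uv}x^*_{uv}$ subject to
\[
\sum_u x^*_{uv}\le1\quad\forall v,\qquad
\sum_v r_{uv}x^*_{uv}\le1\quad\forall u,\qquad
0\le x^*_{uv}\le\delta\quad\forall u,v.
\]
An instance is \emph{$\delta$-thick} if $\opt_\delta\ge\opt$.
\end{definition}

Suppose that the advertisers fall into classes of at least $1/\delta$ members with identical budgets and bids. Scale down an optimal assignment at each advertiser so that it respects the budget, and average it over all permutations within classes. The result is feasible above, so the instance is $\delta$-thick.

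In the \emph{multi-way online selection problem} of~\cite{GHHNYZ}, round $t$ reveals masses $x_e^t\ge0$ with $\sum_e x_e^t=1$, and the algorithm selects an element $s^t$ of positive mass. When the masses sum to less than $1$, we give the remainder to a dummy element.

\section{Stationary OCS}
\label{sec:ocs}

\subsection{Algorithm}

\begin{algo}{Algorithm 1: Stationary OCS}
\textbf{State variables:} a timer $z_e$ for each element $e$, initially independent and uniform in $(0,1)$.

\smallskip
\textbf{For each round $t$:}
\begin{enumerate}
\item Give each element $e$ of positive mass the clock $-\ln(1-z_e)/x_e^t$. Let $D_t$ be the smallest clock, and select the element $s^t$ that attains it.
\item Let $m_e^t=1-(1-z_e)\exp(x_e^tD_t)$. In particular, $m^t_{s^t}=0$.
\item Draw a fresh $E_t\sim\Exp(1)$, and set $z_e\leftarrow\big(m_e^t+\mathbf 1(e=s^t)\big)\exp(-x_e^tE_t)$.
\end{enumerate}
\end{algo}

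Timers of elements with zero mass do not change. A round therefore takes a number of operations linear in the number of its candidates.

\subsection{Stationarity}

\begin{lemma}
\label{lem:stationary}
After each round, the timers are independent and uniform. In each round $t$ we have $\Pr[s^t=e]=x_e^t$ and $D_t\sim\Exp(1)$. Moreover, $D_t$ is independent of
\[
\mathcal G_t=\sigma\big(s^t,(m_e^t)_e,E_t,E_{t+1},\dots\big).
\]
\end{lemma}

\begin{proof}
Suppose that the timers $z$ are independent and uniform before round $t$, and drop the index $t$. The clocks are independent with distributions $\Exp(x_e)$. For $e\ne s$ of positive mass, $-\ln(1-m_e)$ equals $x_e$ times the amount by which the clock of $e$ exceeds $D$. By memorylessness, $D\sim\Exp(1)$ is independent of $(s,m)$, we have $\Pr[s=e]=x_e$, and given $s$ the variables $(m_e)_{e\ne s}$ are independent and uniform. Since $E_t,E_{t+1},\dots$ are fresh, $D$ is independent of $\mathcal G_t$.

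The old timers can be recovered from $(D,s,m)$ by the formula
\[
1-z_e=(1-m_e)\exp(-x_eD).
\]
Define $\tilde m_s=0$ and $\tilde m_e=1-m_e$ for $e\ne s$. Then $(E,s,\tilde m)$ has the same distribution as $(D,s,m)$. The new timers are $(1-\tilde m_e)\exp(-x_eE)$, so they are jointly distributed as $(1-z_e)_e$. The lemma follows by induction on $t$.
\end{proof}

Note that $\mathcal G_t$ determines the selection in round $t$, the timers after round $t$, and everything in later rounds.

\subsection{Analysis}

\begin{theorem}
\label{thm:ocs}
Fix an element and an interval $I$ of rounds. Let $x_t$ be the element's mass in round $t$, and let $y=\sum_{t\in I}x_t$ and $q=\sum_{t\in I}x_t^2$. The probability that Algorithm~1 selects the element at least once in $I$ is at least
\[
\max\big\{\min\{y,1\}-5\sqrt q,\ \ y-y^2-q\big\}.
\]
\end{theorem}

\begin{proof}
Let $I=\{a+1,\dots,b\}$. Write $z_t$ for the element's timer after round $t$, $m_t$ for its value in Step~2, and $X_t$ for the indicator that it is selected. In round $t$ the timer first falls by $d_t$, then rises by $X_t$, and then falls by $d_t'$, where
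\[
d_t=(1-m_t)\big(1-e^{-x_tD_t}\big),\qquad
d_t'=(m_t+X_t)\big(1-e^{-x_tE_t}\big).
\]

\paragraph{First Bound.}
We may assume $q\le1$. Define
\[
A=\sum_{t\in I}(1-m_t)\Big(\frac1{1+x_t}-e^{-x_tD_t}\Big),\qquad
B=\sum_{t\in I}(m_t+X_t)\Big(\frac1{1+x_t}-e^{-x_tE_t}\Big).
\]
For $Y\sim\Exp(1)$, the variable $e^{-xY}$ has mean $\frac1{1+x}$ and variance at most $x^2$. The coefficients $1-m_t$ and $m_t+X_t$ lie in $[0,1]$.

Since $E_t$ is fresh, the terms of $B$ are martingale differences. Hence $\E[B^2\mid z_a]\le q$. By Lemma~\ref{lem:stationary}, the $t$-th term of $A$ has mean zero given $\mathcal G_t$, while $z_b$ and all later terms are $\mathcal G_t$-measurable. Hence $\E[A^2\mid z_b]\le q$.

If the element is never selected in $I$, then
\[
z_a-z_b=\sum_{t\in I}(d_t+d_t')=\sum_{t\in I}\frac{x_t}{1+x_t}+A+B\ge y-q+A+B.
\]
So at least one of the following two events occurs:
\[
1-z_a\le(1-y)^++q+|B|,\qquad\qquad z_b\le|A|.
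\]
Suppose that $U$ is uniform in $(0,1)$, that $\E[R^2\mid U]\le q$, and that $c\ge0$. Chebyshev's inequality, applied conditionally on $U$, gives
\[
\Pr\big[U\le c+|R|\big]\le c+\int_0^\infty\min\{1,q/s^2\}\,ds=c+2\sqrt q.
\]
Both $1-z_a$ and $z_b$ are uniform. The element is therefore unselected with probability at most $(1-y)^++q+4\sqrt q\le(1-y)^++5\sqrt q$.

\paragraph{Second Bound.}
Let $N=\sum_{t\in I}X_t$. Between two successive selections in rounds $t<t'$, the timer falls from $1$ to $0$. Therefore
\[
1=\sum_{t\le l<t'}d_l'+\sum_{t<l\le t'}d_l\le\sum_{t\le l\le b}x_lE_l+\sum_{a<l\le t'}x_lD_l.
\]
Summing over the $(N-1)^+$ pairs of successive selections gives
\[
(N-1)^+\le\sum_{t\in I}X_t\Big(\sum_{t\le l\le b}x_lE_l+\sum_{a<l\le t}x_lD_l\Big).
\]
The indicator $X_t$ is independent of $E_l$ for each $l\ge t$. By Lemma~\ref{lem:stationary}, it is also independent of $D_l$ for each $l\le t$. The right-hand side thus has expectation $\sum_{t\in I}x_t(y+x_t)=y^2+q$. Finally, $\Pr[N\ge1]=\E N-\E(N-1)^+$ and $\E N=y$.
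\end{proof}

\begin{corollary}
\label{cor:ocs}
Let $0<\eps\le1$. An element with total mass $y\le1$ and mass at most $\eps^3$ in each round is selected with probability at least $(1-4\eps)y$.
\end{corollary}

\begin{proof}
We have $q\le\eps^3y$. If $y\le3\eps$, the second bound of Theorem~\ref{thm:ocs} is at least $(1-3\eps-\eps^3)y$. Otherwise $5\sqrt q\le5\eps y/\sqrt3<4\eps y$, and we use the first bound.
\end{proof}

\section{Online Bin Filling}
\label{sec:bins}

\subsection{Definitions}

For this section and the next, fix $0<\eps\le\frac1{10}$ and let
\[
K=\lceil4/\eps^2\rceil,\qquad\delta=\eps^3/K.
\]
There are $K$ bins. Items with sizes in $(0,1]$ arrive online, and a deterministic rule puts each item in a bin or discards it. The \emph{load} of a bin is the total size of its items. A bin \emph{overflows} if its load exceeds $1$. The \emph{filled fraction} $\phi$ is the average over the bins of $\min\{1,\text{load}\}$. A packing is \emph{exact} if no item is discarded and no bin overflows.

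\begin{definition}[$F$-Filling Rule]
Let $F:[0,\infty)\to[0,1]$ be concave and nondecreasing, with $F(y)\le y$. A rule is an \emph{$F$-filling rule} if the following holds for every item sequence. If the total size is $Ky$, then either the packing is exact, or $\phi\ge\max\{\frac12,(1-2\eps)F(y)\}$.
\end{definition}

\subsection{Arbitrary Sizes}

\begin{lemma}
\label{lem:firstfit}
Put each item in the first bin in which it fits. If it fits nowhere, put it in a least loaded bin. This is an $F$-filling rule for
\begin{equation}
\label{eqn:F}
F(y)=\begin{cases}
y & 0\le y\le\frac12,\\
\frac14+\frac y2 & \frac12\le y\le1,\\
y-\frac{y^2}4 & 1\le y\le2,\\
1 & y\ge2.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that some bin overflows. Just before the first overflow no bin is empty, and by the first-fit property any two loads sum to more than $1$. So at most one bin has load at most $\frac12$. If there is such a bin, it receives the overflowing item. Hence the minimum load $\ell$ at the end exceeds $\frac12$, and $\phi\ge\frac12$.

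If $\ell\ge1$, then $\phi=1$ and we are done. Otherwise, a bin receives nothing after it overflows. Its load just before its last item was the minimum at that time, which is at most $\ell$. So its final load is at most $1+\ell$. Let $\theta$ be the fraction of overflowing bins, and let $d=1-\ell\in(0,\frac12)$. Then
\[
y\le\phi+\theta\ell,\qquad 1-\phi\le(1-\theta)d.
\]
These inequalities imply
\[
d(2-y-d)\ge d(1-\phi)+d\ell(1-\theta)\ge d(1-\phi)+\ell(1-\phi)=1-\phi.
\]
The maximum of $d(2-y-d)$ over $d\in[0,\frac12]$ is $\frac34-\frac y2$ for $y\le1$. It is $(1-\frac y2)^2$ for $1\le y\le2$, and $0$ for $y\ge2$. In every case it is at most $1-F(y)$.
\end{proof}

\subsection{Unit Fractions}

\begin{lemma}
\label{lem:harmonic}
Suppose that every size is either less than $\eps$ or of the form $1/j$ for an integer $j\le1/\eps$. Then there is an $F$-filling rule for $F(y)=\min\{y,1\}$.
\end{lemma}

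\begin{proof}
Keep at most one open bin for each size $1/j$, and close it when it holds $j$ items. Keep at most one open bin for all sizes below $\eps$, and close it when its load reaches $1-\eps$. An item whose class has no open bin opens an empty one. If no empty bin is left, the item is discarded.

No bin overflows. If an item is discarded, then all but at most $1/\eps+1\le\eps K/2$ bins are closed. In that case $\phi\ge(1-\eps)(1-\eps/2)\ge1-2\eps\ge\frac12$.
\end{proof}

\section{Applications in AdWords}
\label{sec:adwords}

For a function $F$ as in Section~\ref{sec:bins}, define
\[
\pi(y)=\int_0^\infty e^{-t}F'(y+t)\,dt,\qquad\Gamma_F=\pi(0).
\]

\begin{theorem}
\label{thm:reduction}
Given an $F$-filling rule, there is a randomized online algorithm whose expected revenue is at least $(1-9\eps)\,\Gamma_F\,\opt_\delta$ on every AdWords instance.
\end{theorem}

The algorithm computes a fractional allocation with masses at most $\delta$ and rounds it online. We treat the two parts in turn.

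\subsection{Fractional Algorithm}

Let $y_u=\sum_v r_{uv}x_{uv}$, where the sum is over the queries so far. When query $v$ arrives, choose $(x_{uv})_u$ to maximize
\begin{equation}
\label{eqn:program}
\sum_u B_u\int_{y_u}^{y_u+r_{uv}x_{uv}}\pi(z)\,dz
\qquad\text{subject to}\qquad\sum_u x_{uv}\le1,\quad0\le x_{uv}\le\delta.
\end{equation}
The function $\pi$ is continuous, nonnegative, and nonincreasing. This is therefore a separable concave program, solved by water filling. We take $x_{uv}=0$ whenever $b_{uv}=0$.

\begin{lemma}
\label{lem:fractional}
At the end, $\sum_u B_uF(y_u)\ge\Gamma_F\,\opt_\delta$.
\end{lemma}

\begin{proof}
Let $x^*$ attain $\opt_\delta$, and let $s_u=\sum_v r_{uv}x^*_{uv}\le1$. Write $y_u^v$ for the value of $y_u$ just after query $v$, and $y_u$ for its final value. The vector $(x^*_{uv})_u$ is feasible for~\eqref{eqn:program}. By the monotonicity of $\pi$ and first-order optimality, the optimal value of~\eqref{eqn:program} is at least
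\[
\sum_u b_{uv}x_{uv}\pi(y_u^v)\ge\sum_u b_{uv}x^*_{uv}\pi(y_u^v)\ge\sum_u b_{uv}x^*_{uv}\pi(y_u).
\]
Summing over queries gives $\sum_u B_u\int_0^{y_u}\pi\ge\sum_u B_us_u\pi(y_u)$.

Since $F'=\pi-\pi'$ almost everywhere and $F(0)=0$, we have $F(y)=\int_0^y\pi+\Gamma_F-\pi(y)$. Using $\pi(y_u)\le\Gamma_F$ and $s_u\le1$, we conclude that
\[
\sum_u B_uF(y_u)\ge\sum_u B_u\big(s_u\pi(y_u)+\Gamma_F-\pi(y_u)\big)\ge\Gamma_F\sum_u B_us_u.\qedhere
\]
\end{proof}

\subsection{Rounding Algorithm}

Round each positive size $r_{uv}$ down to the nearest member $\hat r_{uv}$ of
\[
\mathcal R=\big\{(1-\eps)^j:j\ge0\big\}\cup\big\{1/j:1\le j\le1/\eps\big\},
\]
where $j$ ranges over integers. Then $\hat r_{uv}\ge(1-\eps)r_{uv}$, and the members of $\mathcal R$ sum to at most $2/\eps$.

Each pair of an advertiser $u$ and a size $r\in\mathcal R$ has a half-line, cut into unit intervals that we call \emph{slots}. A slot $c$ on this half-line has size $r_c=r$. Query $v$ occupies the next interval of length $Kx_{uv}$ on the half-line of $(u,\hat r_{uv})$. Let $\lambda_{cv}$ be the length of its overlap with slot $c$, and let $\lambda_c=\sum_v\lambda_{cv}\le1$. A slot \emph{opens} when it first receives a positive length. Each half-line has at most one slot with $0<\lambda_c<1$.

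\begin{algo}{Algorithm 2: Rounding through Bin Filling}
\textbf{State variables:} (for each advertiser $u$) $K$ bins, and an index $\kappa_u\in\{1,\dots,K\}$ drawn independently and uniformly at the start. The slots in bin $\kappa_u$ are \emph{active}.

\smallskip
\textbf{On the arrival of a query $v$:}
\begin{enumerate}
\item Compute the masses $x_{uv}$ by~\eqref{eqn:program}, and the overlaps $\lambda_{cv}$.
\item Give each newly opened slot $c$, as an item of size $r_c$, to its advertiser's copy of the filling rule.
\item Let $Z_v$ be the sum of $\lambda_{cv}$ over the active slots of all advertisers.
\item Run a round of Algorithm~1 in which each active slot $c$ is an element of mass $\lambda_{cv}/\max\{1,Z_v\}$. If a slot is selected, assign $v$ to its advertiser.
\end{enumerate}
\end{algo}

Steps 1 and 2 are deterministic. In particular, the packings do not depend on the indices $\kappa_u$. Apart from solving~\eqref{eqn:program}, each query takes polynomially many operations on real numbers.

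\subsection{Analysis: Proof of Theorem~\ref{thm:reduction}}

Let $H_c$ be the indicator that slot $c$ is selected at least once.

\begin{lemma}
\label{lem:slot}
If slot $c$ is in bin $i$ of advertiser $u$, then $\E[H_c\mid\kappa_u=i]\ge(1-5\eps)\lambda_c$.
\end{lemma}

\begin{proof}
Write $Z_v=\sum_w Z_{wv}$, where $Z_{wv}$ is the contribution of advertiser $w$. These contributions are independent, lie in $[0,K\delta]=[0,\eps^3]$, and satisfy $\E Z_{wv}\le x_{wv}$. The sum over $w\ne u$ thus has mean at most $1$ and variance at most $\eps^3$, and it is independent of $\kappa_u$. It follows that
\[
\E\Big[\frac1{\max\{1,Z_v\}}\Bigm|\kappa_u\Big]\ge1-\E\big[(Z_v-1)^+\mid\kappa_u\big]\ge1-\eps^3-\eps^{3/2}\ge1-\eps.
\]

Now condition on the indices of all advertisers, with $\kappa_u=i$. This fixes the input of Algorithm~1. Slot $c$ has mass at most $\eps^3$ in each round, and its total mass is
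\[
\mu_c=\sum_v\frac{\lambda_{cv}}{\max\{1,Z_v\}}\le1.
\]
By Corollary~\ref{cor:ocs}, it is selected with probability at least $(1-4\eps)\mu_c$. Averaging over the other indices gives the lower bound $(1-4\eps)(1-\eps)\lambda_c$.
\end{proof}

\begin{lemma}
\label{lem:rounding}
Each advertiser $u$ pays at least $(1-9\eps)B_uF(y_u)$ in expectation.
\end{lemma}

\begin{proof}
Let $T_i$ be the final load of bin $i$, and let $\rho_i=1/\max\{1,T_i\}$. Distinct selected slots deliver distinct queries, and each of these queries has size at least that of its slot. If $\kappa_u=i$, then $u$ pays at least the following fraction of its budget:
\[
\min\Big\{1,\sum_{c\in\text{bin }i}r_cH_c\Big\}\ge\rho_i\sum_{c\in\text{bin }i}r_cH_c.
\]
By Lemma~\ref{lem:slot}, the expected fraction is at least $(1-5\eps)S$, where
\[
S=\frac1K\sum_{i=1}^K\rho_i\sum_{c\in\text{bin }i}r_c\lambda_c.
\]
Let $\hat y=\sum_v\hat r_{uv}x_{uv}\ge(1-\eps)y_u$. The sum of $r_c\lambda_c$ over all slots of $u$ equals $K\hat y$.

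\paragraph{Case 1:} The packing is exact. Then $S=\hat y\ge(1-\eps)F(y_u)$.

\paragraph{Case 2:} The packing is not exact. The opened slots have total size at least $K\hat y$. By the filling guarantee and the concavity and monotonicity of $F$, we have $\phi\ge\frac12$ and $\phi\ge(1-2\eps)(1-\eps)F(y_u)$. Replacing every $\lambda_c$ in $S$ by $1$ gives exactly $\phi$. At most one opened slot of each size has $\lambda_c<1$, so
\[
S\ge\phi-\frac2{\eps K}\ge\phi-\frac\eps2\ge(1-\eps)\phi\ge(1-4\eps)F(y_u).
\]
In both cases $(1-5\eps)S\ge(1-9\eps)F(y_u)$.
\end{proof}

Lemmas~\ref{lem:fractional} and~\ref{lem:rounding} together prove Theorem~\ref{thm:reduction}. For the function in~\eqref{eqn:F},
\[
\Gamma_F=\int_0^{1/2}e^{-y}\,dy+\frac12\int_{1/2}^1e^{-y}\,dy+\int_1^2\Big(1-\frac y2\Big)e^{-y}\,dy
=1-\frac{e^{-1/2}+e^{-1}-e^{-2}}2>0.5804.
\]

\begin{corollary}
There is a constant $\delta>0$ such that AdWords with arbitrary bids has a $0.58$-competitive algorithm on $\delta$-thick instances.
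\end{corollary}

Next suppose that every positive size is a unit fraction. Rounding to $\mathcal R$ leaves the sizes of at least $\eps$ unchanged, and the other sizes stay below $\eps$. So Lemma~\ref{lem:harmonic} applies to all items that arise, and $\Gamma_F=1-\frac1e$ for $F(y)=\min\{y,1\}$.

\begin{corollary}
\label{cor:unit}
If $B_u/b_{uv}$ is an integer for every positive bid, then there is a $\big(1-\frac1e-O(\delta^{1/5})\big)$-competitive algorithm on $\delta$-thick instances.
\end{corollary}

\section{Hardness}
\label{sec:hardness}

An instance is \emph{$k$-replicated} if the advertisers come in \emph{types} of $k$ identical members and the queries come in \emph{batches} of $k$ identical queries. Such an instance is $\frac1k$-thick.

\begin{theorem}
\label{thm:hardness}
For every $k\ge1$, no randomized algorithm is $(1-\frac1e-10^{-4})$-competitive on $k$-replicated instances. This holds with unit budgets and with all positive bids in $\{\frac25,\frac35,\frac34,1\}$.
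\end{theorem}

Throughout this section, let
\[
\Gamma=1-\frac1e,\qquad f(y)=1-e^{y-1},\qquad G(y)=y+f(y).
\]
On $[0,1]$, the function $G$ is concave with $G'=f\ge0$, and $|f'|\le1$. The \emph{load} of an advertiser now means its current payment, which lies in $[0,1]$. We write $h_n=\sum_{j=1}^n1/j$.

\subsection{Construction}

Let $n$ be a large multiple of $300$, let $N=\lfloor n(e+1)/2\rfloor$, and let $m=\frac1{100}$. There are $N$ types, all initially \emph{live}. A retired type never bids again.

\begin{enumerate}
\item While more than $n$ types are live, release a batch on which every live advertiser bids $\frac34$, and then retire a uniformly random live type.
\item Release $mn$ batches on which every live advertiser bids $\frac35$. Next, \emph{flag} a uniformly random set of $n/6$ live types. Release $mn$ batches on which only the flagged advertisers bid, each bidding $\frac25$. Finally, retire a uniformly random set of $mn$ flagged types.
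\item While some type is live, release a batch on which every live advertiser bids $1$, and then retire a uniformly random live type.
\end{enumerate}

The instance is drawn independently of the algorithm. In hindsight, a type retired in Stage~1 or~3 can take the batch just before its retirement. A type retired in Stage~2 can take one batch of each of the two kinds. Therefore
\begin{equation}
\label{eqn:opt}
\frac{\opt}{kn}\ge\frac34\cdot\frac{N-n}n+1=\frac{3e+5}8-o(1).
\end{equation}
Here and below, $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $k$ and in the algorithm.

Stages 1 and 3 alone would give the ratio $\Gamma$. They make it valuable to fill budgets completely. In Stage~2 the optimum does so by pairing $\frac35$ with $\frac25$. The algorithm must place the larger queries before it learns which advertisers will bid on the smaller ones.

\subsection{Analysis: Proof of Theorem~\ref{thm:hardness}}

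Fix any randomized algorithm. Probabilities are over the algorithm, the instance, and the choice of a uniformly random advertiser from the group under discussion. Retiring a uniformly random live type does not change the load distribution of a random live advertiser. A random member of the retired type has this same load distribution.

We start with the last stage.

\begin{lemma}
\label{lem:laststage}
Suppose that Stage~3 starts with $j$ live types. For $w\in[0,1)$, let $y(w)$ be the probability that a random live advertiser has load greater than $w$. The expected final revenue from these types is at most
\[
k\Big(j\int_0^1G(y(w))\,dw+h_j\Big).
\]
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. One batch changes the loads of at most a $1/j$ fraction of the live advertisers. The new profile $\tilde y$ therefore satisfies $y\le\tilde y\le y+1/j$ pointwise. The type retired next pays $k\int\tilde y$ in expectation. By the inductive hypothesis, the expected revenue divided by $k$ is at most
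\[
\int\tilde y+(j-1)\int G(\tilde y)+h_{j-1}=\int\big(jG(\tilde y)-f(\tilde y)\big)+h_{j-1}.
\]
Concavity gives $jG(\tilde y)\le jG(y)+f(y)$, and we have $f(y)-f(\tilde y)\le1/j$.
\end{proof}

Since $G(0)=\Gamma$, running Stage~3 alone shows that the ratio $1-\frac1e$ in Corollary~\ref{cor:unit} cannot be improved.

Let $M=\ln\frac{e+1}2$, so that $f(M)=\Gamma/2$ and $h_N-h_n=M+o(1)$. Bound $G$ by its tangent at $M$ for $w<\frac34$, and by its tangent at $0$ for $w\ge\frac34$. If a random load $\ell$ has profile $y$, this gives
\begin{equation}
\label{eqn:tangent}
\int_0^1G(y(w))\,dw\le C+\E\,\varphi(\ell),
\end{equation}
where
\[
\varphi(\ell)=\frac\Gamma2\min\Big\{\ell,\frac34\Big\}+\Gamma\Big(\ell-\frac34\Big)^+,\qquad
C=\frac34M+\frac58\Gamma-\frac38\Gamma M.
\]

Now consider a random advertiser from the $n$ types that survive Stage~1. Let $\ell_1$ be its load after Stage~1, $\ell_2$ its load after the batches with bid $\frac35$, and $\ell_3$ its load after Stage~2.

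\begin{lemma}
\label{lem:middlestage}
$\E\,\varphi(\ell_3)\le\E\,\varphi(\ell_1)+\frac9{16}\Gamma m$.
\end{lemma}

\begin{proof}
Let $J$ and $J'$ be the numbers of queries with bids $\frac35$ and $\frac25$, respectively, that the advertiser receives. Each has expectation at most $m$. We have $\ell_1\in\{0,\frac34,1\}$ and $\ell_2\in\{0,\frac35,\frac34,1\}$. Define
\[
\psi(\ell)=\max_{j\in\{0,1,2,\dots\}}\Big(\varphi\big(\min\{1,\ell+\tfrac25j\}\big)-\tfrac\Gamma4j\Big),\qquad
\bar\psi=\tfrac56\varphi+\tfrac16\psi.
\]
Using also $\varphi(\frac25)=\frac15\Gamma$ and $\varphi(\frac45)=\frac{17}{40}\Gamma$, we obtain the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\ell & 0 & \frac35 & \frac34 & 1\\\hline
\varphi(\ell)/\Gamma & 0 & \frac3{10} & \frac38 & \frac58\\
\psi(\ell)/\Gamma & 0 & \frac38 & \frac38 & \frac58\\
\bar\psi(\ell)/\Gamma & 0 & \frac5{16} & \frac38 & \frac58
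\end{array}
\]
The quantity $\varphi(\ell_3)-\frac\Gamma4J'$ is at most $\psi(\ell_2)$ if the advertiser is flagged, and it equals $\varphi(\ell_2)$ otherwise. The flag has probability $\frac16$ and is independent of $\ell_2$. Hence $\E\,\varphi(\ell_3)\le\E\,\bar\psi(\ell_2)+\frac\Gamma4m$.

By the table, each query with bid $\frac35$ raises $\bar\psi$ by at most $\frac5{16}\Gamma$, and $\bar\psi(\ell_1)=\varphi(\ell_1)$. Thus $\bar\psi(\ell_2)\le\varphi(\ell_1)+\frac5{16}\Gamma J$, which proves the lemma.
\end{proof}

\paragraph{Revenue from the Survivors of Stage 1.}
Let $V$ be the expected revenue from these $n$ types, divided by $kn$. An $m$ fraction of them retire in Stage~2 and pay their current loads. Their load distribution is that of a random flagged advertiser. To the others we apply Lemma~\ref{lem:laststage} and~\eqref{eqn:tangent}. This gives
\[
V\le(1-m)C+\E\,\varphi(\ell_3)+m\,\E\big[\ell_3-\varphi(\ell_3)\mid\text{flagged}\big]+o(1).
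\]
The function $\ell-\varphi(\ell)$ is nondecreasing with slope at most $1-\Gamma/2<0.7$. The flag is independent of $\ell_1$ and $\ell_2$, and
\[
\E\big[\ell_3-\ell_1\mid\text{flagged}\big]\le\tfrac35m+\tfrac25\cdot6m=3m.
\]
Together with Lemma~\ref{lem:middlestage}, these facts imply
\[
V\le(1-m)C+\E\,g(\ell_1)+\tfrac9{16}\Gamma m+2.1m^2+o(1),\qquad\text{where } g(\ell)=(1-m)\varphi(\ell)+m\ell.
\]

A random survivor receives at most $h_N-h_n$ queries in Stage~1 in expectation. Each of them raises $g$ by at most $g(\frac34)$, because $g(1)-g(\frac34)\le g(\frac34)$. Hence $\E\,g(\ell_1)\le Mg(\frac34)+o(1)$. Substituting the values of $C$ and $g(\frac34)$ yields
\begin{equation}
\label{eqn:survivors}
V\le\tfrac34M+\tfrac58\Gamma-\Delta+o(1),\qquad\text{where }\Delta=m\Big(\frac\Gamma{16}-2.1m\Big)>1.85\cdot10^{-4}.
\end{equation}

\paragraph{Revenue from the Types Retired in Stage 1.}
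Consider the type that retires when $j$ types are live. A random member of it has received at most $h_N-h_{j-1}$ queries in expectation. The expected revenue from all such types, divided by $kn$, is therefore at most
\begin{equation}
\label{eqn:retired}
\frac3{4n}\sum_{j=n+1}^N(h_N-h_{j-1})=\frac34\Big(\frac{N-n}n-(h_N-h_n)\Big)=\frac38(e-1)-\frac34M+o(1).
\end{equation}

\paragraph{Combining the Bounds.}
Add~\eqref{eqn:survivors} and~\eqref{eqn:retired}, and use $e-1=e\Gamma$. The expected total revenue, divided by $kn$, is at most
\[
\frac{3e+5}8\,\Gamma-\Delta+o(1).
\]
By~\eqref{eqn:opt}, some instance in the support of the distribution has ratio at most
\[
\Gamma-\frac{8\Delta}{3e+5}+o(1).
\]
Since $8\Delta/(3e+5)>1.1\cdot10^{-4}$, Theorem~\ref{thm:hardness} follows by taking $n$ large enough. \qed

\begin{thebibliography}{99}
\small
\bibitem{BC} G.~Blanc and M.~Charikar. Multiway online correlated selection. In \emph{FOCS}, 2021.
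\bibitem{Burke} P.~J.~Burke. The output of a queuing system. \emph{Operations Research}, 4(6), 1956.
\bibitem{CHS} Z.~Chen, Z.~Huang, and E.~Sun. Stochastic online correlated selection. In \emph{FOCS}, 2024.
\bibitem{CW} I.~R.~Cohen and D.~Wajc. Randomized online matching in regular graphs. In \emph{SODA}, 2018.
\bibitem{DJ} N.~R.~Devanur and K.~Jain. Online matching with concave returns. In \emph{STOC}, 2012.
\bibitem{FHTZ} M.~Fahrbach, Z.~Huang, R.~Tao, and M.~Zadimoghaddam. Edge-weighted online bipartite matching. In \emph{FOCS}, 2020.
\bibitem{FH} A.~Farhadi and M.~Hajiaghayi. A 0.6-competitive algorithm for edge-weighted online bipartite matching with free disposal. arXiv:2611.06896, 2026.
\bibitem{FKMMP} J.~Feldman, N.~Korula, V.~Mirrokni, S.~Muthukrishnan, and M.~P\'al. Online ad assignment with free disposal. In \emph{WINE}, 2009.
\bibitem{FN} Y.~Feng and R.~Niazadeh. Batching and optimal multi-stage bipartite allocations. In \emph{ITCS}, 2021.
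\bibitem{GHHNYZ} R.~Gao, Z.~He, Z.~Huang, Z.~Nie, B.~Yuan, and Y.~Zhong. Improved online correlated selection. In \emph{FOCS}, 2021.
\bibitem{Harris} D.~G.~Harris. Dependent rounding with strong negative-correlation, and scheduling on unrelated machines to minimize completion time. arXiv:2308.07476, 2023.
\bibitem{HPYZ} Z.~Huang, K.~Patton, P.~Yang, and J.~Zhao. Online correlated exponential clocks. arXiv:2611.11133, 2026.
\bibitem{HZZ} Z.~Huang, Q.~Zhang, and Y.~Zhang. AdWords in a panorama. In \emph{FOCS}, 2020.
\bibitem{JDUGG} D.~S.~Johnson, A.~Demers, J.~D.~Ullman, M.~R.~Garey, and R.~L.~Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. \emph{SIAM Journal on Computing}, 3(4), 1974.
\bibitem{KP} B.~Kalyanasundaram and K.~Pruhs. An optimal deterministic algorithm for online $b$-matching. \emph{Theoretical Computer Science}, 233, 2000.
\bibitem{KVV} R.~M.~Karp, U.~V.~Vazirani, and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.
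\bibitem{LL} C.~C.~Lee and D.~T.~Lee. A simple on-line bin-packing algorithm. \emph{Journal of the ACM}, 32(3), 1985.
\bibitem{MSVV} A.~Mehta, A.~Saberi, U.~Vazirani, and V.~Vazirani. AdWords and generalized online matching. \emph{Journal of the ACM}, 54(5), 2007.
\bibitem{NSW} J.~Naor, A.~Srinivasan, and D.~Wajc. Online dependent rounding schemes for bipartite matchings, with applications. arXiv:2301.08680, 2023.
\bibitem{PZ} D.~Panigrahi and I.~Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.
\end{thebibliography}

\end{document}
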